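\documentclass[3p,12pt,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\begin{frontmatter}

\title{The Poincar\'{e} problem for Li\'{e}nard systems with $\deg f<\deg g<2\deg f+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irreducible invariant algebraic curves of Li\'{e}nard systems $x_t=y$, $y_t=-f(x)y-g(x)$ with $m=\deg f<n=\deg g<2m+1$ are studied. It is shown that the degree $N$ of such a curve with respect to $y$ does not exceed $\min\{4m+6,3n+3\}$ unless the system belongs to one explicit family reducible to the Bessel equation. A bound depending only on $m$ and $n$ exists if and only if $2n\neq3m+1$. Outside the exceptional family, $N$ is also bounded in terms of the ratio $(m+1)/(2m+1-n)$ alone. In particular, one absolute constant bounds $N$ for all systems with $2n<3m+1$. For algebraic limit cycles the bounds hold without exceptions.
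\end{abstract}

\begin{keyword}
invariant algebraic curves \sep Poincar\'{e} problem \sep Li\'{e}nard systems \sep algebraic limit cycles
\end{keyword}

\end{frontmatter}

\section{Introduction}

Invariant algebraic curves govern the Liouvillian integrability of a planar polynomial system \cite{Singer} and carry its algebraic limit cycles. The search for these curves becomes a finite computation once their degrees are bounded. Finding such a bound is known as the Poincar\'{e} problem. The classical estimates \cite{CLN,Carnicer} impose conditions on the singular points. In general no bound depending only on the degree of the system is possible, even in the absence of a rational first integral \cite{CL}. The recent algorithm of B.~Huang, K.~Liu, and L.~Zhang \cite{HLZ} decides whether a rational first integral exists, but does not bound isolated invariant curves.

We consider the problem for Li\'{e}nard systems $x_t=y$, $y_t=-f(x)y-g(x)$ with $\deg f=m$ and $\deg g=n$. The study of their invariant curves goes back to K.~Odani \cite{Odani} and H.~\.{Z}o{\l}\c{a}dek \cite{Zoladek}; see also \cite{GL}. For $m<n<2m+1$, M.~V.~Demina \cite{Demina} proved that there are at most two irreducible invariant algebraic curves and described them by Puiseux series. This description underlies the integrability results of \cite{DeminaInt}. It leaves the degree $N$ of the curve with respect to $y$ undetermined.

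The possible values of $N$ have been found in low degrees. For $(m,n)=(1,2)$ they are unbounded, as shown by M.~V.~Demina and C.~Valls \cite{DV}. M.~Hayashi \cite{Hayashi} had stated that $N=1$ whenever $n=m+1$, but for $(m,n)=(2,3)$ the largest value is $3$ \cite{DeminaRev}. It is also $3$ for the subfamily of type $(2,4)$ classified in \cite{Demina}. Type $(3,4)$ was examined by J.~Gin\'{e} \cite{Gine}. We know of no published bound for general $m$ and $n$.

In this article we solve the Poincar\'{e} problem in the whole range $m<n<2m+1$. The systems of type $(1,2)$ with curves of high degree give rise, under substitutions $x\mapsto v(x)$, to a family with $2n=3m+1$. We prove that outside this family $N\leq\min\{4m+6,3n+3\}$. We then show that $N$ does not grow with $m$ at all as long as $n\leq(2-\varepsilon)m$ with a fixed $\varepsilon>0$. For instance, Hayashi's statement becomes true for all $m\geq2$ if the bound $1$ is replaced by an absolute constant. For systems with two curves we obtain the sharper estimate $N\leq(m+1)/(2m+1-n)+2$. No conditions on singular points or on integrability are imposed.

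Our starting point is the change of variables of \cite{Demina}, after which the curve has degree $m+1$ in $x$. The alternative between a degree bound and a Riccati equation is in the spirit of Painlev\'{e}'s work on equations whose solutions have finitely many branches \cite{Painleve}. The bound independent of $m$ uses the classical quadratic semi-invariants of a polynomial.

The plan of the article is the following. Section \ref{S:Method} contains the algebraic tools. The main result, Theorem \ref{T:main}, is stated and proved in Section \ref{S:Lienard}. Section \ref{S:Examples} gives examples, including a curve with $N=4$ for a system of type $(2,4)$.

\section{Matrix pencils and ranks of power series}\label{S:Method}

A non-constant polynomial $F$ is called an invariant algebraic curve of a polynomial vector field $\XX$ if $\XX F=\lambda F$ for a polynomial $\lambda$, the cofactor. Irreducible factors of an invariant curve are invariant. Primes denote derivatives with respect to $x$. Laurent series in $x$ and the symbol $O(\cdot)$ refer to $x=\infty$. Such series are integrated termwise with zero constant term, and $\{\cdot\}_+$ is the polynomial part.

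The first two lemmas belong to Kronecker's theory of pencils \cite[Chapter XII]{Gantmacher} and to the theory of minimal bases \cite{Forney}. We include the short proofs.

\begin{lemma}\label{L:pencil}
Let $\mathcal A$ and $\mathcal B$ be complex matrices. Suppose that the kernel of $z\mathcal A+\mathcal B$ over $\CC(z)$ is spanned by a vector $\mathbf v=\mathbf v_0+\ldots+\mathbf v_Nz^N$, $\mathbf v_N\neq0$, whose entries have no common zero. Then $N\leq\rank\mathcal A$, and $\mathbf v_0,\ldots,\mathbf v_N$ are linearly independent.
\end{lemma}

\begin{proof}
Restrict the pencil to the span $E$ of the $\mathbf v_i$. Cramer's rule gives a non-zero vector of the kernel whose entries are, up to sign, minors of the restricted pencil. Their degrees do not exceed $\rank\mathcal A|_E$, and the vector is a polynomial multiple of $\mathbf v$. Since $\mathcal A\mathbf v_N=0$, we get $N\leq\rank\mathcal A|_E\leq\dim E-1$.
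\end{proof}

\begin{lemma}\label{L:basis}
A finite-dimensional $\CC(z)$-subspace of $\CC(z)[x]$ has a basis $U^{(i)}\in\CC[x,z]$ with two properties. The leading coefficients of the $U^{(i)}$ with respect to $z$ are linearly independent over $\CC$, and so are the polynomials $U^{(i)}(x,z_0)$ for each $z_0\in\CC$.
\end{lemma}

\begin{proof}
Take a polynomial basis with the least sum of the degrees $w_i=\deg_zU^{(i)}$. Suppose there is a linear relation of either kind with coefficients $c_i$. Among the indices with $c_i\neq0$ choose $k$ with the largest $w_k$. Replacing $U^{(k)}$ by $\sum c_iz^{w_k-w_i}U^{(i)}$ or by $\sum c_iU^{(i)}/(z-z_0)$, respectively, decreases the sum.
\end{proof}

We shall use the following case of M.~Artin's uniform approximation theorem \cite[Theorem 6.1]{Artin}. The number of equations plays no role, since at most $D^2$ of them are linearly independent.

\begin{theorem}\label{T:Artin}
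For all $D,J\in\mathbb N$ there is an integer $\tau(D,J)\geq J$ with the following property. For any system of homogeneous quadratic equations with complex coefficients in at most $D$ unknowns, every solution modulo $\xi^{\tau(D,J)}$ is congruent modulo $\xi^J$ to an exact solution with entries in $\CC[[\xi]]$.
\end{theorem}

For $\Phi\in\CC[x][[\xi]]$ let $\rk_J\Phi$ be the dimension of the complex span of its coefficients at $\xi^0,\ldots,\xi^{J-1}$. The next theorem bounds the rank of a series through the ranks of certain products. It is essential that $R$ does not depend on $J$ and that neither $R$ nor $T$ depends on $d$.

\begin{theorem}\label{T:rank}
Let $C\geq1$ and $J\geq3$ be integers. Put $D=C(C+1)^2$, $R=2^D+D$, and $T=\tau(D,J)$. Let $\psi=1+\sum_{i\geq1}\psi_i(x)\xi^i$, where the $\psi_i$ are polynomials of degree at most $d$ and $\deg\psi_1=d\geq1$. Suppose that the series
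\begin{equation}\label{Phi}
\Phi_l=\psi(x,-\xi)\,\partial_x^l\psi(x,\xi)
\end{equation}
satisfy $\rk_T\Phi_l\leq(l+1)C$ for $0\leq l\leq C$. Then $\rk_J\psi\leq R$.
\end{theorem}

\begin{proof}
Let $\mathcal H_l$ be the span of the first $T$ coefficients of $\Phi_l$. It consists of polynomials of degree at most $2d-l$, and $\mathcal H=\mathcal H_0\oplus\ldots\oplus\mathcal H_C$ has dimension at most $D$. Let $\Omega\subset\mathcal H$ be the cone of tuples $(\varphi_0,\ldots,\varphi_C)$ such that
\begin{equation}\label{cone}
\varphi_0\varphi_{l+1}=\varphi_0\varphi_l'-\varphi_0'\varphi_l+\varphi_1\varphi_l,\qquad0\leq l<C.
\end{equation}
These are homogeneous quadratic equations in the coordinates of $\mathcal H$. The series $\Phi_l$ satisfy \eqref{cone}, because $\Phi_l/\Phi_0=\psi^{-1}\partial_x^l\psi$. By Theorem \ref{T:Artin}, applied to their truncations, there is an exact solution $\bar\Phi_l\in\mathcal H_l[[\xi]]$ with $\bar\Phi_l\equiv\Phi_l\pmod{\xi^J}$. This formal arc lies in an irreducible component $\Omega_0$ of $\Omega$. Put $\mathbb L=\CC(\Omega_0)$. From now on $\varphi_l\in\mathbb L[x]$ denote the components of the generic point of $\Omega_0$.

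Along the arc we have $\bar\Phi_0=1+(2\psi_2-\psi_1^2)\xi^2+\ldots$. Hence $\deg\varphi_0=2d>\deg\varphi_1$, and $\varphi_0$ has no root in $\CC$. Let $x_0\in\overline{\mathbb L}$ be a root of $\varphi_0$ of multiplicity $\mu$. The Wronskian of a basis of $\mathcal H_0$ is a non-zero element of $\CC[x]$, so it does not vanish at $x_0$. Therefore $\mu<\dim\mathcal H_0\leq C$.

Put $\ell=\varphi_1/\varphi_0$. By \eqref{cone} the function $(\partial_x+\ell)^{\mu+1}1=\varphi_{\mu+1}/\varphi_0$ has a pole of order at most $\mu$ at $x_0$. A pole of $\ell$ of order $k\geq2$ would produce a pole of order $k(\mu+1)$. A simple pole with residue $\varrho$ produces the term $\varrho(\varrho-1)\cdots(\varrho-\mu)(x-x_0)^{-\mu-1}$. Thus the pole of $\ell$ is at most simple, and its residue belongs to $\{0,\ldots,\mu\}$. Since $\ell$ vanishes at infinity,
\begin{equation}\label{logder}
\varphi_0u'=\varphi_1u
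\end{equation}
for a monic divisor $u$ of $\varphi_0$. The polynomial $u$ is determined by $\ell$. So its coefficients lie in $\mathbb L$ and are homogeneous of degree zero on $\Omega_0$.

Let $\kappa$ be the leading coefficient of $\varphi_0$. Then $\varphi_0$ is the product of $\kappa u$ and a monic polynomial. By Gauss's lemma the coefficients of $\kappa u$ belong to every valuation ring of $\mathbb L$ containing $\CC[\Omega_0]$. Hence they are integral over $\CC[\Omega_0]$, and they are homogeneous of degree one. Adjoin them to the homogeneous coordinates of $Y=\mathbb P(\Omega_0)$. We obtain an irreducible projective variety $\widetilde Y$ whose linear projection onto $Y$ is finite and birational. So $\deg\widetilde Y=\deg Y\leq2^D$ by the B\'{e}zout inequality \cite[Section 12.3]{Fulton}. An irreducible variety spanning $\mathbb P^k$ has degree at least its codimension plus one \cite[Corollary 18.12]{Harris}. Consequently, the coefficients of $u$ span a complex space of dimension at most $\deg\widetilde Y+\dim\widetilde Y\leq R$. Equivalently, $u\in\mathbb L\otimes\mathcal U$ for a subspace $\mathcal U\subset\CC[x]$ with $\dim\mathcal U\leq R$.

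By \eqref{logder} the minors of order $\dim\mathcal U$ of the map $w\mapsto\varphi_0w'-\varphi_1w$, $w\in\mathcal U$, vanish on $\Omega_0$. In particular they vanish along the arc. So there is $w\in\mathcal U[[\xi]]$ with $w|_{\xi=0}\neq0$ and $\bar\Phi_0w'=\bar\Phi_1w$. Since $\psi$ is invertible in $\CC[x][[\xi]]$, this gives $(w/\psi)'\equiv0\pmod{\xi^J}$. Hence $w\equiv c(\xi)\psi\pmod{\xi^J}$ with $c(0)\neq0$, and the first $J$ coefficients of $\psi$ lie in $\mathcal U$.
\end{proof}

\section{Degrees of invariant algebraic curves for Li\'{e}nard dynamical systems}\label{S:Lienard}

Consider the system
\begin{equation}\label{Lienard}
x_t=y,\quad y_t=-f(x)y-g(x),\qquad m=\deg f<n=\deg g<2m+1,
\end{equation}
with $f,g\in\CC[x]$. We put
\[
d=m+1,\qquad e=n-m,\qquad\delta=d-e=2m+1-n,\qquad r=\frac d\delta .
\]
Thus $1\leq e\leq d-1$ and $1<r\leq d$. The following facts are proved in \cite[Section 3]{Demina}.

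\begin{theorem}[Demina]\label{T:Demina}
There is a polynomial $q(x)$ of degree $d$ with the following properties. Every Laurent series of degree $d$ satisfying $yy'+fy+g=0$ equals $q+O(1)$. System \eqref{Lienard} has at most one invariant curve of the form $y-q(x)-z_0$, $z_0\in\CC$, and at most one other irreducible invariant algebraic curve. The latter and its cofactor have the form
\begin{equation}\label{F}
F=\prod_{j=1}^N\{y-y_j(x)\},\qquad\lambda=-Nf-(N-1)q'-p'.
\end{equation}
Here the $y_j$ are Laurent series satisfying $yy'+fy+g=0$, $y_j=q+O(1)$ for $j<N$, and $y_N=p+O(1)$ with a polynomial $p$ of degree $e$.
\end{theorem}

The total degree of curve \eqref{F} is $(N-1)d+e$, so it suffices to bound $N$. We call system \eqref{Lienard} \textit{exceptional of order} $N\in\mathbb N$ if
\begin{equation}\label{exc}
f=-2(v+2\beta)v',\qquad g=4\beta\{v^2-(2N-1)^2\beta^2\}v'
\end{equation}
for a non-constant $v\in\CC[x]$ and a constant $\beta\neq0$. Exceptional systems of type $(m,n)$ exist exactly when $2n=3m+1$. Our main result is the following.

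\begin{theorem}\label{T:main}
An exceptional system of order $N$ has an irreducible invariant algebraic curve of degree $N$ with respect to $y$. Suppose that system \eqref{Lienard} has such a curve and is not exceptional of order $N$. Then the following statements hold.
\begin{enumerate}
\item[(a)] $N\leq\min\{4m+6,\,3n+3\}$.
\item[(b)] If $r\leq\rho$, where $\rho\in\mathbb N$, then $N\leq N_0(\rho)$ with a constant $N_0(\rho)$ depending only on $\rho$.
\item[(c)] If the system has two distinct irreducible invariant algebraic curves, then $N\leq r+2$, and $N\leq\lceil r\rceil$ when $r$ is not an integer.
\end{enumerate}
\end{theorem}

The estimates are trivial for $N=1$. Let $F$ be curve \eqref{F} with $N\geq2$. In the variables $x$ and $z=y-q(x)$ the vector field of \eqref{Lienard} becomes
\begin{equation}\label{X}
\XX=(z+q)\partial_x+h\,\partial_z,\qquad h=az+b,\quad a=-q'-f,\quad b=aq-g.
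\end{equation}
The series $z_1=y_1-q=O(1)$ satisfies $ay_1-g=az_1+b=y_1z_1'=O(x^{d-2})$. As $\deg g=d+e-1$, we obtain
\begin{equation}\label{degrees}
\deg a=e-1\leq d-2,\qquad\deg b\leq d-2,\qquad\lambda=q'+Na-p'=q'+O(x^{e-1}).
\end{equation}
By \eqref{F} the polynomial
\[
G(x,z)=F(x,z+q)=\sum_{j=0}^NB_j(x)z^j
\]
satisfies $B_N=1$, $\deg B_j\leq d$, and $\deg B_{N-1}=d$. The line $z=z_0$ is invariant exactly when $az_0+b=0$. Thus there are two irreducible invariant curves if $a$ and $b$ are linearly dependent, and $G$ is the only one otherwise.

\textit{Remark.} Suppose that some polynomial $q$ of degree $d$ brings \eqref{Lienard} to the form \eqref{X} with $\deg a,\deg b\leq d-2$. Then the equation $(z+q)z'=h$ has solutions holomorphic at $x=\infty$, so $q$ can be taken as the polynomial of Theorem \ref{T:Demina}. It follows that an invariant curve of degree $d$ in $x$ without factors $z-z_0$ is irreducible.

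We begin with the exceptional systems. For $v=x$ their curves were found in \cite{DV}.

\begin{lemma}\label{L:Bessel}
Let $q=v^2-c$, $a=4\beta v'$, $b=0$, where $v\in\CC[x]\setminus\CC$ and $\beta\neq0$, and let $N\geq1$. The field \eqref{X} has an invariant curve
\[
G=\nu(z)v^2+G_1(z)v+G_0(z),\qquad\deg\nu=N-1,\quad\nu(0)\neq0,
\]
with a cofactor $(2v+\mu)v'$, $\mu\in\CC$, if and only if $c=(2N-1)^2\beta^2$. In this case $f$ and $g$ are given by \eqref{exc}, and $G$ is irreducible of degree $N$ in $z$.
\end{lemma}

\begin{proof}
Put $\mathcal D=4\beta z\partial_z-\mu$. The invariance condition is $(z+v^2-c)G_v+\mathcal DG=2vG$. Comparison of the powers of $v$ gives
\[
G_1=\mathcal D\nu,\qquad G_0=(z-c)\nu+\tfrac12\mathcal D^2\nu,\qquad(z-c)G_1+\mathcal DG_0=0.
\]
Write $\nu=\sum\nu_jz^j$ and $D_j=4\beta j-\mu$. The last equation becomes
\begin{equation}\label{Brec}
D_j(D_j^2-4c)\nu_j+2(D_{j-1}+D_j)\nu_{j-1}=0,\qquad0\leq j\leq N,
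\end{equation}
where $\nu_{-1}=\nu_N=0$. The case $j=N$ is equivalent to $\mu=2\beta(2N-1)$. The case $j=0$ is then equivalent to $4c=\mu^2$. With these values both coefficients in \eqref{Brec} are non-zero for $1\leq j\leq N-1$, so the required $\nu$ exists. Clearly $\deg_zG=N$, and $G$ is irreducible by the Remark. Finally, $f=-q'-a$ and $g=aq$.
\end{proof}

\begin{lemma}\label{L:two}
Let $a$ and $b$ be linearly dependent. If $r\notin\mathbb N$, then $N\leq\lceil r\rceil$. If $r\geq3$ is an integer, then $N\leq r+2$. If $r=2$, then $N\leq3$ or the system is exceptional of order $N$.
\end{lemma}

\begin{proof}
Adding a constant to $q$, we may assume that $b=0$. Put $\Lambda_s=q\partial_x+sa-\lambda$ and $B_{-1}=0$. The equation $\XX G=\lambda G$ reads
\begin{equation}\label{rec}
\Lambda_jB_j=-B_{j-1}',\qquad0\leq j\leq N.
\end{equation}
Let $q_0$ be the leading coefficient of $q$. By \eqref{degrees},
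\begin{equation}\label{lead}
\Lambda_s(x^l+\ldots)=(l-d)q_0x^{l+d-1}+\ldots.
\end{equation}
Denote by $q_0\nu_j$ the coefficient of $x^d$ in $B_j$.

We claim that $\nu_j\neq0$ for $0\leq j<N$. Otherwise \eqref{rec} and \eqref{lead} show that $B_j$ is constant. Then $\widetilde G=\sum_{i\leq j}B_iz^i$ satisfies $\XX\widetilde G=\lambda\widetilde G$. This polynomial is not divisible by $z$, since $B_0\neq0$, nor by $G$, since $j<N$. So it is a non-zero constant, which contradicts $\lambda\neq0$.

Next we solve \eqref{rec} near $x=\infty$. Define
\begin{gather*}
\phi=-\int\frac aq=\phi_0x^{-\delta}+\ldots,\qquad E_s=q\exp\left(s\phi+\int\frac{\lambda-q'}q\right),\\
Y_s=E_s(I_0+sI_1),\qquad I_0=-\int\frac{(\lambda+a)\exp(-\phi)}{q^2},\qquad I_1=\int\frac{a\exp(-\phi)}{q^2}.
\end{gather*}
Then $\phi_0\neq0$, $\Lambda_sE_s=0$, and $\Lambda_sY_s=-E_{s-1}'$. Moreover,
\[
E_0I_0=1+O(x^{-\delta}),\qquad E_0I_1=-\frac{\phi_0}{r+1}\,x^{-\delta}+\ldots.
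\]
Write $E_s=\sum_{i\geq0}\varepsilon_i(s)x^{d-i}$ and $Y_s=\sum_{i\geq0}\gamma_i(s)x^{-i}$. The coefficients are polynomials in $s$. We have $\gamma_0=1$ and $\gamma_i=0$ for $0<i<\delta$. Up to lower powers of $s$,
\begin{equation}\label{top}
\varepsilon_{l\delta}=q_0\frac{(\phi_0s)^l}{l!}+\ldots,\qquad\gamma_{l\delta}=\left(1-\frac l{r+1}\right)\frac{(\phi_0s)^l}{l!}+\ldots.
\end{equation}
Relations \eqref{rec} and \eqref{lead} give $B_j-\nu_jE_j=O(1)$. Therefore
\[
\Lambda_j(B_j-\nu_jE_j-\nu_{j-1}Y_j)=-(B_{j-1}-\nu_{j-1}E_{j-1})'=O(x^{-2}),
\]
and a second use of \eqref{lead} yields
\begin{equation}\label{Bj}
B_j=\nu_jE_j+\nu_{j-1}Y_j+O(x^{-d-1}).
\end{equation}
Since $B_j$ is a polynomial,
\begin{equation}\label{neg}
\nu_j\varepsilon_{d+i}(j)+\nu_{j-1}\gamma_i(j)=0,\qquad1\leq i\leq d,\quad0\leq j\leq N.
\end{equation}

Suppose $r\notin\mathbb N$ and take $i=\lceil r\rceil\delta-d$. Then $0<i<\delta$, so $\gamma_i=0$. The polynomial $\varepsilon_{d+i}$ has degree $\lceil r\rceil$ and vanishes at $0,\ldots,N-1$. Hence $N\leq\lceil r\rceil$.

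Suppose $r\geq3$ is an integer. By \eqref{top},
\[
\varepsilon_{d+\delta}\gamma_{2\delta}-\varepsilon_{d+2\delta}\gamma_\delta=\frac{q_0(r-2)}{2(r+2)!}(\phi_0s)^{r+3}+\ldots
\]
has degree $r+3$. By \eqref{neg} it vanishes at $0,\ldots,N$. Hence $N\leq r+2$.

Finally, let $r=2$ and $N\geq4$. Now $\{E_s\}_+=P+sQ+\gamma s^2$, where $\deg P=2e$, $\deg Q=e$, and $\gamma$ is a non-zero constant. By \eqref{Bj}, $B_j=\nu_j(P+jQ+\gamma j^2)+\nu_{j-1}$, and in particular $\nu_{N-1}=1$. Equation \eqref{rec} with $j=N$ gives
\begin{equation}\label{lamP}
\lambda=P'+(N-1)Q'+Na.
\end{equation}
The other equations become $\nu_j\Lambda_j(P+jQ+\gamma j^2)=(N-j)\nu_{j-1}(Q'+a)$. So the cubic polynomial
\[
\Lambda_s(P+sQ+\gamma s^2)=\gamma as^3+(aQ-\gamma\lambda)s^2+(qQ'+aP-\lambda Q)s+qP'-\lambda P
\]
takes values in $\CC\cdot(Q'+a)$ at $s=0,1,2,3$. Hence all its coefficients lie in this space. The coefficient of $s^3$ shows that $a$ is a constant multiple of $Q'$. The coefficient of $s^2$ gives $\lambda\in Q'\,\CC[Q]$, and then $P\in\CC[Q]$ by \eqref{lamP}. The coefficient of $s$ gives $q\in\CC[Q]$. Completing the square, we find $v=c_1Q+c_2$ such that $q=v^2-c$ and $a=4\beta v'$. The curve $G$ and its cofactor have the form required in Lemma \ref{L:Bessel}, so the system is exceptional of order $N$.
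\end{proof}

We turn to the case of a single curve. Let $\KK=\CC(z)$, and let $\mathcal P$ be the space of polynomials in $\KK[x]$ of degree at most $d$. We continue to write $y$ for $z+q$. It is irreducible of degree $d$ in $\KK[x]$ and therefore coprime to $h$. For $U\in\KK(x)$ put $U_0=U$ and define $U_1,U_2,\ldots\in\KK(x)$ by
\begin{equation}\label{prolong}
hU_{j+1}+yU_j'+(ja-\lambda)U_j+jU_{j-1}'=0,\qquad j\geq0.
\end{equation}
The maps $U\mapsto U_j$ are $\KK$-linear. Introduce the $\KK$-spaces
\[
W_j=\{U:\ U_0,\ldots,U_j\in\mathcal P\}.
\]
Differentiating $\XX G=\lambda G$ with respect to $z$, we see that $U_j=\partial_z^jG$ for $U=G$. Hence $G\in W_j$ for all $j$. Put
\[
\nabla U=\frac{\XX U-\lambda U}h=\partial_zU-U_1.
\]
Subtract the equation \eqref{prolong} with index $j+1$ from the $z$-derivative of the one with index $j$. The result shows that the functions $\partial_zU_j-U_{j+1}$ again satisfy \eqref{prolong}. Thus $(\nabla U)_j=\partial_zU_j-U_{j+1}$, and
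\begin{equation}\label{nabla}
\nabla W_{j+1}\subset W_j.
\end{equation}

\begin{lemma}\label{L:kernel}
If $a$ and $b$ are linearly independent, then $W_3=\KK G$.
\end{lemma}

\begin{proof}
The polynomial $h$ has no non-constant factor in $\CC[z]$. By Gauss's lemma, $\nabla U\in\CC[x,z]$ whenever $U\in W_1\cap\CC[x,z]$. We first show that
\begin{equation}\label{const}
U\in W_1\cap\CC[x],\quad U\neq0\quad\Longrightarrow\quad\deg U=d,\quad\nabla U=U'/a.
\end{equation}
Indeed, $h\nabla U=zU'+qU'-\lambda U$. So $\nabla U$ does not depend on $z$, $a\nabla U=U'$, and $b\nabla U=qU'-\lambda U$. If $l=\deg U<d$, the right-hand side of the last relation has degree $d+l-1$, while the left-hand side has degree at most $d+l-3$. This proves \eqref{const}. Applying it to both $U$ and $\nabla U$, we conclude that $W_2\cap\CC[x]=\{0\}$.

Next we prove that $\dim W_2\leq2$. Otherwise choose a three-dimensional subspace of $W_2$ containing $G$, and take its basis $U^{(1)},U^{(2)},U^{(3)}$ from Lemma \ref{L:basis}. Let $\mathbf U_j$ be the row $(U_j^{(1)},U_j^{(2)},U_j^{(3)})$. By \eqref{prolong}, $\mathbf U_0'\equiv-(h/y)\mathbf U_1$ modulo $\mathbf U_0$, and $\mathbf U_0''\equiv(h/y)^2\mathbf U_2$ modulo $\mathbf U_0$ and $\mathbf U_1$. Hence the Wronskian $\mathcal W=\det(\mathbf U_0,\mathbf U_0',\mathbf U_0'')$ satisfies
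\[
y^3\mathcal W=-h^3\det(\mathbf U_0,\mathbf U_1,\mathbf U_2).
\]
The last determinant is divisible by $y^3$ and has degree at most $3d$ in $x$. Thus $\mathcal W=c(z)h^3$, where $c$ is a polynomial by Gauss's lemma. By Lemma \ref{L:basis}, $c$ has no zeros and $\deg_z\mathcal W=\sum\deg_zU^{(i)}$. So this sum equals $3$. Since $W_2\cap\CC[x]=\{0\}$, each $U^{(i)}$ has degree one in $z$.

The leading coefficients of the $U^{(i)}$ are independent, so the leading coefficient $B_N=1$ of $G$ is a linear combination of them. Consequently, $W_2$ contains an element $U=z+u(x)$. The polynomial $h\nabla U=h+yu'-\lambda(z+u)$ has degree at most one in $z$. Hence $\nabla U\in W_1\cap\CC[x]$ and $a\nabla U=a+u'-\lambda$. In particular $\deg\nabla U<d$, and \eqref{const} forces $\nabla U=0$. Then $z+u(x)$ is an irreducible invariant curve different from $G$, which is impossible.

It remains to exclude the case $\dim W_3=2$. Here $W_3=W_2$ has a basis $G$, $U$, and \eqref{nabla} gives $\nabla U=\alpha U+\alpha_0G$ with $\alpha,\alpha_0\in\KK$. From \eqref{prolong} we get $y(GU'-G'U)=h(UG_z-GU_1)$. So the function $S=U/G$ satisfies
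\[
S'=\frac{hM}{G^2},\qquad M\in\mathcal P\setminus\{0\}.
\]
Differentiating the relation $S_z+(y/h)S'=\alpha S+\alpha_0$ with respect to $x$, we find
\[
\XX M=(2\lambda-q'-a+\alpha h)M.
\]
The factor in brackets has degree $d-1$ in $x$. If $M\in\KK$, it would equal $hM_z/M$, which has smaller degree. Thus $M$ depends on $x$. Its irreducible factors in $\KK[x]$ give invariant algebraic curves, and $\deg_xM\leq d$. Hence $M=c(z)G$ and $S'=c(z)h/G$. But $G$ has simple roots in $\overline\KK$ and is coprime to $h$, while the derivative of a rational function has no simple poles. This contradiction proves the lemma.
\end{proof}

For statement (b) we introduce the polynomial
\begin{equation}\label{psi}
\psi(x,\xi)=\sum_{i=0}^N\frac{(N-i)!}{N!}B_{N-i}(x)\xi^i,\qquad\text{so that}\quad G=\psi(x,\partial_z)z^N.
\end{equation}
The shift $z\mapsto z+\zeta$ multiplies $\psi$ by $\exp(\zeta\xi)$ modulo $\xi^{N+1}$. The coefficients of $\psi(x,\xi)\psi(x,-\xi)$ up to $\xi^N$ are therefore unchanged. They are the quadratic semi-invariants of $G$.

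\begin{lemma}\label{L:semi}
Let $r\leq\rho\in\mathbb N$ and $C=(8\rho+4)^2$. The series \eqref{Phi} constructed from \eqref{psi} satisfy $\rk_{N+1}\Phi_l\leq(l+1)C$ for all $l\geq0$.
\end{lemma}

\begin{proof}
The differences $u_j=y_j-y_1$ satisfy $u_j'=gu_j/(y_1y_j)$. Put
\[
\eta=\exp\int\frac g{y_1^2}=1+O(x^{-\delta}),\qquad\vartheta=-\int\frac{g\eta}{y_1^3}=O(x^{-d-\delta}).
\]
For $j<N$ the series $t_j=u_j/\eta$ is $O(1)$, and $t_j'=-g\eta t_j^2/(y_1^2y_j)$. Hence $t_j=c_j+O(x^{-d-\delta})$ with $c_j\in\CC$. Substituting this back and using $y_j=y_1(1+O(x^{-d}))$, we obtain
\[
u_j=\eta(c_j+c_j^2\vartheta)+O(x^{-2d-1}),\qquad j<N.
\]
Modulo $O(x^{-2d-1})$ we have $\vartheta^2\equiv0$, and every power of $\eta$ is a linear combination of $(\eta-1)^k$, $0\leq k\leq2\rho$. Let $\mathcal E$ be the complex span of the series
\[
(\eta-1)^k\,\vartheta^{i_1}u_N^{i_2},\qquad0\leq k\leq2\rho,\quad i_1,i_2\in\{0,1\}.
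\]
Then $\dim\mathcal E\leq8\rho+4$, and the elements of $\mathcal E$ are $O(x^d)$. Put $\zeta=y_1-q$. All coefficients of the polynomial $G(x,z+\zeta)=\prod_{j=1}^N(z-u_j)$ belong to $\mathcal E+O(x^{-d-1})$. The same is therefore true for the first $N+1$ coefficients of $\widetilde\psi=\exp(\zeta\xi)\psi$.

The exponentials cancel in \eqref{Phi}:
\[
\Phi_l=\widetilde\psi(x,-\xi)\,(\partial_x-\zeta'\xi)^l\,\widetilde\psi(x,\xi).
\]
Write $(\partial_x-\zeta'\xi)^l=\sum_{k=0}^l\xi^kL_k$, where the $L_k$ are differential operators with coefficients $O(1)$. The first $N+1$ coefficients of $\Phi_l$ belong to $\mathcal E_l+O(x^{-1})$, where $\mathcal E_l$ is spanned by the products $w_1L_kw_2$ with $w_1,w_2\in\mathcal E$ and $0\leq k\leq l$. These coefficients are polynomials, so they lie in $\{\mathcal E_l\}_+$. This space has dimension at most $(l+1)C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
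The first assertion is contained in Lemma \ref{L:Bessel}. If $a$ and $b$ are linearly dependent, Lemma \ref{L:two} gives (c). In this case (a) follows from $r+2\leq m+3$, and (b) holds with any $N_0(\rho)\geq\rho+2$.

Let $a$ and $b$ be linearly independent. Regard equations \eqref{prolong} with $j=0,1,2$ as a linear system for $(U_0,U_1,U_2,U_3)\in\mathcal P^4$. Its matrix is a pencil $z\mathcal A+\mathcal B$ with
\[
\mathcal A(U_0,U_1,U_2,U_3)=(aU_1+U_0',\ aU_2+U_1',\ aU_3+U_2').
\]
By Lemma \ref{L:kernel} the kernel of the pencil is spanned by $\mathbf v=(G,G_z,G_{zz},G_{zzz})$. This vector has degree $N$ in $z$. It vanishes at no point $z_0$, because $G$ is irreducible. So Lemma \ref{L:pencil} applies.

The three components of $\mathcal A$ take values in polynomials of degree at most $d+e-1=n$. Hence $\rank\mathcal A\leq3n+3$. The kernel of $\mathcal A$ contains $(1,0,0,0)$ and $(\int a,-1,0,0)$. Hence $\rank\mathcal A\leq4(d+1)-2=4m+6$. This proves (a).

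To prove (b), take $C$ from Lemma \ref{L:semi} and the corresponding $D$ and $R$ from Theorem \ref{T:rank}. Put $J=4R+1$ and $N_0(\rho)=\tau(D,J)$; note that $N_0(\rho)\geq J\geq\rho+2$. Suppose $N>N_0(\rho)$. By Lemma \ref{L:semi} and Theorem \ref{T:rank}, the polynomials $B_N,\ldots,B_{N-J+1}$ lie in a space $\mathcal U$ of dimension at most $R$. Then the coefficients of $\mathbf v$ at $z^N,\ldots,z^{N-J+1}$ are $4R+1$ vectors of $\mathcal U^4$. This contradicts their linear independence, which is guaranteed by Lemma \ref{L:pencil}.
\end{proof}

\textit{Consequence 1.} The degrees of irreducible invariant algebraic curves of systems \eqref{Lienard} with given $m$ and $n$ are bounded if and only if $2n\neq3m+1$.

\textit{Consequence 2.} Let $0<\varepsilon<1$ and $n\leq(2-\varepsilon)m$. Then $r\leq1/\varepsilon$, so $N\leq N_0(\lceil1/\varepsilon\rceil)$ for every non-exceptional system. If $2n<3m+1$, in particular if $n=m+1$ and $m\geq2$, then $N\leq N_0(2)$ without exceptions.

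\textit{Consequence 3.} Let $f$ and $g$ be real. The irreducible curve containing an algebraic limit cycle of system \eqref{Lienard} always satisfies (a), (b), and (c).

Indeed, it suffices to show that a real exceptional system has no limit cycles. For such a system the invariant curve $y=q(x)$ with $\deg q=d$ is unique, hence real. So $a=g/q$ and $A=\int a$ are real, and $q=\mathcal Q(A)$ for a real quadratic polynomial $\mathcal Q$. Along trajectories $A_t=a\{z+\mathcal Q(A)\}$ and $z_t=az$. The flow of the Riccati equation $z\,dA/dz=z+\mathcal Q(A)$ on $\mathbb RP^1$ therefore gives a non-constant analytic first integral, with values in $\mathbb RP^1$, on each of the half-planes $z>0$ and $z<0$. A periodic orbit cannot meet the invariant line $z=0$. If it were a limit cycle, the first integral would be constant on an open set, which is impossible.

\section{Examples}\label{S:Examples}

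For an exceptional system the function $v(z)$ satisfies $4\beta zv_z=z+v^2-(2N-1)^2\beta^2$. The substitution $v=-4\beta zw_z/w$ leads to the Bessel equation of order $N-\frac12$ in the variable $\sqrt z/(2\beta)$. For example, $v=x$, $\beta=1$, $N=2$ gives $f=-2x-4$, $g=4x^2-36$, and
\[
G=z^2+(x^2-2x-3)z+4(x-3)^2,\qquad z=y-x^2+9,\qquad\lambda=2x+6.
\]

The tables in \cite{DeminaRev,Demina} contain no curve with $N>3$. A suppressed comment in the source file of \cite{Demina} mentions, without an example, that $N=4$ occurs for type $(2,4)$. We give one.

\begin{theorem}\label{T:four}
System \eqref{Lienard} with
\[
f=-3x^2-9x+342,\qquad g=3x^4-119x^3-1026x^2+25992x
\]
has an irreducible invariant algebraic curve of degree $4$ with respect to $y$.
\end{theorem}

\begin{proof}
With $q=x^3+3x^2-214x$ we get $a=3x-128$ and $b=1400x$ in \eqref{X}. Put $\lambda=3x^2+16x-684$ and
\begin{align*}
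G={}&z^4+(x^3+2x^2-172x-56)z^3-200x(x^2-22x-84)z^2\\
&+280000x^2(x-6)z+56\cdot10^6x^3.
\end{align*}
The equation $\XX G=\lambda G$ amounts to the five identities
\[
B_{j-1}'+qB_j'+(ja-\lambda)B_j+(j+1)bB_{j+1}=0,\qquad0\leq j\leq4,
\]
which are verified by expansion. The curve is irreducible by the Remark in Section \ref{S:Lienard}.
\end{proof}

Replace $f$, $g$, $G$ by $f(v)v'$, $g(v)v'$, $G(v,z)$ with a polynomial $v(x)$ of degree $k\geq1$. The same Remark shows that $N=4$ occurs for every type $(3k-1,5k-1)$. Thus $N_0(3)\geq4$, while $N_0(2)\geq3$ by \cite{DeminaRev}.

\section{Conclusion}

We have determined the types $(m,n)$ with $m<n<2m+1$ for which the Poincar\'{e} problem has a uniform solution, and we have shown that systems \eqref{exc} are the only obstruction. For all other systems the degree $N$ admits an explicit linear bound, as well as a bound depending only on $(m+1)/(2m+1-n)$. We do not claim that the constants are sharp, and we have not evaluated $N_0(\rho)$.

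It is natural to expect that one absolute constant bounds $N$ for all non-exceptional systems \eqref{Lienard}. We have not proved this. By Theorem \ref{T:main} it can fail only along a sequence of systems with $m\to\infty$ and $n/m\to2$.

\end{document}
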